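\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the quasi-isometric classification\\
of permutational wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

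\begin{document}
\maketitle

\begin{abstract}
Dumoncel classified up to quasi-isometry the groups $E\wr_{G/M}G$ in which $E$
is finite, $G$ is finitely presented, and $M$ is a finitely generated normal
subgroup subject to a non-separation hypothesis. We give a short proof whose
only outside ingredient is Whyte's theorem on bijective quasi-isometries. The
main tool is a count, modulo $2$, of the switches of one lamp along a path. It
shows, without any separation hypothesis, that quasi-isometries descend to the
standard lamplighter $E\wr(G/M)$. This also answers a question of Dumoncel on
the groups $E\wr_{\Z}\Z^m$.
\end{abstract}

\section{Introduction}

Wreath products are a testing ground for Gromov's programme of classifying
finitely generated groups up to quasi-isometry: their Cayley graphs are
explicit, yet the classical invariants seldom tell them apart. For a finite
group $E$ and a normal subgroup $M$ of a group $G$, we consider the
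\emph{permutational wreath product}
\[
E\wr_{G/M}G:=\Big(\bigoplus_{G/M}E\Big)\rtimes G ,
\]
with $G$ translating the index set. For $M=\{1\}$ this is the standard
lamplighter $E\wr G$.

Two classifications of standard lamplighters are relevant here. Eskin, Fisher
and Whyte showed that, for non-trivial finite groups $E$ and $F$, the groups
$E\wr\Z$ and $F\wr\Z$ are quasi-isometric exactly when $|E|$ and $|F|$ are
powers of one integer \cite[Theorem~1.2]{EFW13}. Genevois and Tessera treated
one-ended finitely presented base groups, first through quasi-median geometry
\cite{GT24b} and then through a cubical model \cite{GT24a}; a partly new
account is given in \cite{Gen25}. Building on their work, Dumoncel obtained the
following theorem, the first main result of the thesis \cite[Chapter~3]{Dum26}
(also \cite[Theorem~1.3]{Dum24}). The terminology is recalled in
Section~\ref{sec:prelim}.

\begin{theoremletter}[Dumoncel]\label{thm:A}
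Consider non-trivial finite groups $E,F$, finitely presented groups $G,H$, and
infinite finitely generated normal subgroups $M\lhd G$, $N\lhd H$, with $G/M$
infinite. Assume that no collection of subspaces embedding uniformly
quasi-isometrically in $M$ coarsely separates $G$, and likewise for $N$ and
$H$. Then $E\wr_{G/M}G$ and $F\wr_{H/N}H$ are quasi-isometric if and only if:
\begin{itemize}
\item for $G/M$ amenable: there are integers $n,r,s\ge1$ with $|E|=n^r$ and
$|F|=n^s$, and some quasi-isometry of pairs $(G,M)\to(H,N)$ induces a
quasi-$\frac sr$-to-one quasi-isometry $G/M\to H/N$;
\item for $G/M$ non-amenable: the same primes divide $|E|$ and $|F|$, and there
is a quasi-isometry of pairs $(G,M)\to(H,N)$.
\end{itemize}
\end{theoremletter}

Here $M$ and $N$ are regarded as subspaces of $G$ and $H$. Thus, as in the
original proof, the hypothesis applies to the subgroups themselves (see
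Remark~\ref{rem:metric}). We need it for no other subspace, and it then says
that the quotients have at most one end. So Theorem~\ref{thm:A} is a special
case of the next statement.

\begin{theoremletter}\label{thm:B}
The equivalence in Theorem~\ref{thm:A} holds for all non-trivial finite groups
$E,F$, finitely presented groups $G,H$, and finitely generated normal subgroups
$M\lhd G$, $N\lhd H$ such that $G/M$ and $H/N$ are one-ended.
\end{theoremletter}

Since $M$ and $N$ may now be trivial, this includes the Genevois--Tessera
classification for two one-ended finitely presented base groups, which we do
not assume. The new step in the proof needs no hypothesis on ends either.

\begin{theoremletter}\label{thm:C}
Consider non-trivial finite groups $E,F$, finitely presented groups $G,H$, and
finitely generated normal subgroups $M\lhd G$, $N\lhd H$, with $G/M$ infinite.
If $q\colon E\wr_{G/M}G\to F\wr_{H/N}H$ is a quasi-isometry, then $H/N$ is
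infinite and $q$ descends to a quasi-isometry $E\wr(G/M)\to F\wr(H/N)$.
\end{theoremletter}

As $E\wr_\Z\Z^m\cong\Z^{m-1}\times(E\wr\Z)$, Theorem~\ref{thm:C} and the result
of \cite{EFW13} quoted above settle \cite[Question~7.6]{Dum24}, which is also
\cite[Question~3.7.6]{Dum26}.

\begin{corollaryletter}
For $m\ge2$ and non-trivial finite groups $E,F$, the groups $E\wr_\Z\Z^m$ and
$F\wr_\Z\Z^m$ are quasi-isometric exactly when $|E|$ and $|F|$ are powers of
one integer.
\end{corollaryletter}

\paragraph{Outline of the proof.}
The original proof begins with an embedding theorem, obtained from truncated
presentations, graph products and a quasi-median model. It deduces that cosets
of $G$, and then cosets of $M$, are preserved. It then cones off the latter and
invokes the rigidity results of \cite{GT24a,GT24b}.

We treat the cosets of $M$ first, and we never leave the Cayley graphs. Along a
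path, count modulo $2$ the times a given lamp takes or loses a given colour
while the distant lamps are in a given state. This count vanishes on short
loops, but not on the commutator of two distant lamps. Translating a loop by an
element of $M$ only changes it by a sum of short loops. So all the
$M$-translates of a suitable loop are sent to loops with an odd count, and
these must pass near a single coset of $N$. This gives Theorem~\ref{thm:C}. The
same count, used in the quotients, replaces the embedding theorem. The
arithmetic is then done one prime at a time, which handles the amenable and
non-amenable cases together in both directions.

\paragraph{Relation to earlier work.}
The count is modelled on the \emph{blocks} of \cite{GT24a}, and on the
observation made there that a coarse homotopy cannot reorder the switches of
two distant lamps. Proposition~\ref{prop:aptolic} is a theorem of
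\cite{GT24b}, and the second half of our proof of it is the \emph{ladder}
argument of \cite{GT24a} in additive notation. The divisibility argument in
Lemma~\ref{lem:count} comes from \cite[Section~3]{GT24b}.
Proposition~\ref{prop:construct} merges the two constructions of
\cite{GT24b,Dum24}, applying Whyte's theorem as in
\cite[Proposition~4.2]{GT22}. Homology was used to recognise the fibres of a
bundle in an argument of Whyte presented in \cite{Mos03}, which relies on
top-dimensional classes where we use loops.

\paragraph{Plan of the paper.}
After the preliminaries of Section~\ref{sec:prelim},
Section~\ref{sec:descent} introduces the count and proves Theorem~\ref{thm:C}.
Section~\ref{sec:rigid} contains the rigidity half of the classification.
Section~\ref{sec:construct} contains the converse and the proofs of
Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:comments} comments on
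the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Graphs are simplicial, connected and of bounded degree, and are identified with
their vertex sets under the path metric. A \emph{loop} is a closed edge path.
We write $B(x,t)$ for a closed ball, $A^{+t}$ for the closed $t$-neighbourhood
of $A$, and $\partial A:=A^{+1}\setminus A$.

The notation $u\approx v$ means that $d(u,v)$ is bounded by a constant that
depends only on the graphs, maps and parameters already fixed, and not on the
vertices, colourings or group elements in the formula. A map $f$ between graphs
is a quasi-isometry if and only if it is Lipschitz and has a
\emph{quasi-inverse}, that is, a Lipschitz map $f'$ with $f'f(u)\approx u$ and
$ff'(v)\approx v$. Its fibres then have bounded cardinality.

A quasi-isometry $\beta\colon X\to Y$ is \emph{quasi-$k$-to-one} if, for some
$C$ and all finite $A\subset Y$,
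\[
\big|\,k|A|-|\beta^{-1}(A)|\,\big|\le C|\partial A| .
\]
If $Y$ is non-amenable this holds for every $k>0$, because $|A|$ is at most a
constant times $|\partial A|$. If $Y$ is amenable it holds for at most one $k$,
the limit of $|\beta^{-1}(A)|/|A|$ along a F\o lner sequence. Recall that
amenability is a quasi-isometry invariant.

\begin{theorem}[{Whyte \cite[Theorems~A and~C]{Why99}; see
\cite[Proposition~4.1]{GT22}}]\label{thm:whyte}
Every quasi-one-to-one quasi-isometry between graphs of bounded degree is
within bounded distance of a bijection.
\end{theorem}

A collection $\mathcal Z$ of subsets of a graph $\Gamma$ \emph{coarsely
separates} $\Gamma$ if there are $k>0$ and $L\ge0$ with the following property:
for every $D$, one can find $Z\in\mathcal Z$ and two points of
$\Gamma\setminus Z^{+L}$, at distance at least $D$ from $Z$, that are not
joined in $\Gamma\setminus Z^{+L}$ by steps of size at most $k$.

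\subsection{Permutational lamplighters as graphs}

Throughout, $E,F$ are non-trivial finite groups, $G,H$ are finitely presented,
and $M\lhd G$, $N\lhd H$ are finitely generated. Put $X:=G/M$ and $Y:=H/N$, and
write $g\mapsto\ov g$ for either quotient map. Fix a finite generating set
$S\not\ni1$ of $G$ such that $S\cap M$ generates $M$, and view $G$ and $X$ as
Cayley graphs for $S$ and its image. Do the same for $H$ and $Y$.

The points of $X$ are called \emph{lamps}, and the finitely supported maps
$c\colon X\to E$ are called \emph{colourings}. The Cayley graph $V$ of
$E\wr_XG$ for $E\cup S$ has vertices $(c,g)$, with $c$ a colouring and
$g\in G$, and edges of two kinds:
\begin{itemize}
\item \emph{moves}, joining $(c,g)$ to $(c,gs)$ for $s\in S$;
\item \emph{switches} of the lamp $\ov g$, joining $(c,g)$ to $(c',g)$ when $c$
and $c'$ differ exactly at $\ov g$.
\end{itemize}
A \emph{leaf} is a subgraph $\{c\}\times G$; it is an isometric copy of $G$.
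Let $W$ be the analogous graph for $F\wr_YH$. These graphs depend on $E$ and
$F$ only through their orders. We therefore assume that
\[
E=\prod_{p\text{ prime}}(\Z/p)^{a_p},\qquad
F=\prod_{p\text{ prime}}(\Z/p)^{b_p},
\]
and write colourings additively.

The same construction for the pairs $(X,\{1\})$ and $(Y,\{1\})$ gives Cayley
graphs $\ov V$ and $\ov W$ of $E\wr X$ and $F\wr Y$. Since $X$ and $Y$ are
finitely presented, whatever we prove about $V,W$ also applies to
$\ov V,\ov W$. For $v=(c,g)\in V$, put $\ov v:=(c,\ov g)\in\ov V$. The
projections $G\to X$ and $V\to\ov V$ are $1$-Lipschitz, and each path
downstairs lifts to a path of the same length from any point above its origin.
As $M$ is normal, it acts on $V$ by the automorphisms $m(c,g):=(c,mg)$, and its
orbits are the fibres of $V\to\ov V$.

We constantly use two estimates on distances. First, if
$d\big((c,\ov g),(c',\ov{g'})\big)\le t$, then $\ov{g'}$ and $\supp(c-c')$ lie
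in $B(\ov g,t)$. Second, if $\supp(c-c')\subset B(\ov g,t)$, then one return
trip to each lamp gives $d\big((c,g),(c',g)\big)\le(2t+1)|B(\ov g,t)|$.

\subsection{Quasi-isometries of pairs}

Regard the elements of $X$ and $Y$ as subsets of $G$ and $H$. A quasi-isometry
$f\colon G\to H$ is a \emph{quasi-isometry of pairs} $(G,M)\to(H,N)$ if, for
some $Q$, the relation $\dH(f(x),y)\le Q$ relates every $x\in X$ to some
$y\in Y$, and every $y$ to some $x$. It \emph{induces} a map
$\beta\colon X\to Y$ if $\dH(f(x),\beta(x))$ is bounded.

We say that a map $f\colon G\to H$, or $f\colon V\to W$, \emph{descends} to a
map $\ov f$ between the quotients if $\ov{f(u)}\approx\ov f(\ov u)$. Such an
$\ov f$ exists if and only if $\ov{f(mu)}\approx\ov{f(u)}$ for $m\in M$.

\begin{lemma}\label{lem:pairs}
Let $f$ be a quasi-isometry $G\to H$ or $V\to W$, with quasi-inverse $f'$.
\begin{enumerate}
\item If $f$ and $f'$ descend, then $\ov f$ is a quasi-isometry with
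quasi-inverse $\ov{f'}$.
\item In the case $G\to H$, the map $f$ is a quasi-isometry of pairs inducing
$\beta$ if and only if $f$ descends to $\beta$ and $f'$ descends.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both maps are Lipschitz because edges lift. Moreover
$\ov{f'}\,\ov f(\ov u)\approx\ov{f'f(u)}\approx\ov u$, and symmetrically.

(ii) If $\dH(f(x),y)$ is bounded, then $\ov{f(g)}\approx y$ for $g\in x$ and
$\ov{f'(h)}\approx x$ for $h\in y$. This gives the direct implication. For the
converse, path lifting shows that the distance from $h\in H$ to a coset $y$ is
$d(\ov h,y)$, and likewise in $G$. So $f(x)$ lies in a bounded neighbourhood of
$\beta(x)$. If $h\in\beta(x)$, then $\ov{f'(h)}\approx x$ by (i), so
$f'(h)\approx g$ for some $g\in x$, and $h\approx f(g)$. Hence
$\dH(f(x),\beta(x))$ is bounded. Finally, each coset $y$ is at bounded
Hausdorff distance from $\beta(x)$ for $x=\ov{f'}(y)$.
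\end{proof}

\section{The descent theorem}\label{sec:descent}

\subsection{Counting switches modulo 2}

Fix a quasi-isometry $q\colon V\to W$ with quasi-inverse $q'$. Choose an
integer $K\ge1$ such that both are $K$-Lipschitz and both compositions move
points by at most $K$. Extend $q$ and $q'$ to paths by sending each edge to a
chosen geodesic between the images of its endpoints. Choose $\ell\ge4$ such
that $G$ has a presentation on $S$ with relators of length at most $\ell$, and
set
\[
R:=\max\{K\ell,\,(K+1)^2\}.
\]

Let $z=(\xi,y)\in\ov W$. Say that an edge of $W$ is \emph{counted by $z$} if it
is a switch of the lamp $y$, to or from the colour $\xi(y)$, and its two
colourings agree with $\xi$ outside $B(y,R)$. The endpoints $w$ of such an edge
satisfy $\ov w\approx z$. For a path $\gamma$ in $W$, let
\[
\omega_z(\gamma)\in\Z/2
\]
be the number of times $\gamma$ crosses an edge counted by $z$, modulo $2$.

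\begin{lemma}\label{lem:omega}
The following hold.
\begin{enumerate}
\item $\omega_z(\gamma)=0$ for each loop $\gamma$ in $W$ of length at most $R$.
\item $\omega_z(q(\gamma))=0$ for each loop $\gamma$ in $V$ that has length at
most $4$ or lies in a leaf.
\item If the colourings at the two ends of a path $\gamma$ in $W$ differ at
$y$, then $\omega_{(\xi,y)}(\gamma)=1$ for some $\xi$.
\item If $Y$ is infinite, each $w\in W$ lies on a loop $\sigma$ of length
$4R+8$ with $\omega_{\ov w}(\sigma)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\gamma$ has an edge counted by $z=(\xi,y)$. Then all its
colourings agree with $\xi$ outside $B(y,R)$. So $z$ counts every step at which
the lamp $y$ takes or loses the colour $\xi(y)$, and a loop has an even number
of such steps.

(ii) For loops of length at most $\ell$, this follows from (i) since
$K\ell\le R$. A loop in a leaf reads a word freely equal to a product of
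conjugates of relators and their inverses. Backtracks and conjugating paths are
crossed twice, so they contribute nothing.

(iii) Let $\zeta$ be the initial colouring of $\gamma$. The lamp $y$ takes or
loses the colour $\zeta(y)$ an odd number of times. Each of these steps is
counted by $(\xi,y)$ for exactly one $\xi$ that agrees with $\zeta$ on
$B(y,R)$. So one such $\xi$ has an odd count.

(iv) Write $\ov w=(\xi,y)$. Pick $e\in F\setminus\{0\}$ and a lamp $y'$ with
$d(y,y')=R+1$, and lift a geodesic from $y$ to $y'$ to a path in $H$ starting
at the position of $w$. Travelling back and forth along it, add $e$ at $y$, add
$e$ at $y'$, subtract $e$ at $y$, subtract $e$ at $y'$, and return to $w$. The
first switch of $y$ is counted by $\ov w$. The second is not, because the lamp
$y'$ then disagrees with $\xi$.
\end{proof}

\begin{lemma}\label{lem:slide}
For each loop $\gamma$ in $V$, each $m\in M$ and each $z\in\ov W$, we have
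$\omega_z(q(m\gamma))=\omega_z(q(\gamma))$.
\end{lemma}

\begin{proof}
Write $\eta:=\omega_z\circ q$. For $u\in V$, let $\lambda(u)$ be the value of
$\eta$ on a path from $u$ to $mu$ inside their common leaf. By
Lemma~\ref{lem:omega}(ii), it does not depend on the path. It suffices to show
that every edge $e$ of $V$, with endpoints $u$ and $u'$, satisfies
\begin{equation}\label{eq:slide}
\eta(e)+\eta(me)=\lambda(u)+\lambda(u'),
\end{equation}
because the right-hand sides sum to zero along $\gamma$.

If $e$ is a move, the four paths in \eqref{eq:slide} form a loop in a leaf, and
Lemma~\ref{lem:omega}(ii) applies. Suppose that $e$ is a switch joining $(c,g)$
to $(c',g)$. Since $mg\in gM$ and $S\cap M$ generates $M$, there is a path
$g=g_0,\dots,g_k=mg$ inside $gM$. All the $g_i$ lie above the same lamp, so
\[
(c,g_{i-1}),\quad(c,g_i),\quad(c',g_i),\quad(c',g_{i-1})
\]
is a loop of length $4$, on which $\eta$ vanishes. Summing over $1\le i\le k$
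gives \eqref{eq:slide}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proposition}\label{prop:descent}
If $Y$ is infinite, then $q$ descends.
\end{proposition}

\begin{proof}
Let $v\in V$ and $m\in M$, and put $z:=\ov{q(v)}$. Take the loop $\sigma$
through $q(v)$ given by Lemma~\ref{lem:omega}(iv), and let
$\gamma:=q'(\sigma)$. Join each vertex $w$ of $\sigma$ to $qq'(w)$ by a
geodesic. Each edge $e$ of $\sigma$, together with $qq'(e)$ and two of these
geodesics, forms a loop of length at most $(K+1)^2\le R$. Summing
Lemma~\ref{lem:omega}(i) over these loops gives
$\omega_z(q(\gamma))=\omega_z(\sigma)=1$.

By Lemma~\ref{lem:slide}, $\omega_z(q(m\gamma))=1$ as well, so $q(m\gamma)$ has
a vertex $w$ with $\ov w\approx z$. This loop has length at most $K^2(4R+8)$
and passes through $q(m\,q'q(v))\approx q(mv)$. Hence
$\ov{q(mv)}\approx z=\ov{q(v)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
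As $X$ is infinite, Proposition~\ref{prop:descent}, with the roles of $V$ and
$W$ exchanged, shows that $q'$ descends. Every vertex of the infinite graph
$\ov V$ satisfies $\ov v\approx\ov{q'}\big(\ov{q(v)}\big)$, so $\ov W$ is
infinite, and so is $Y$. Therefore $q$ descends too. By
Lemma~\ref{lem:pairs}(i), $\ov q$ is a quasi-isometry with quasi-inverse
$\ov{q'}$.
\end{proof}

\section{Rigidity over one-ended quotients}\label{sec:rigid}

Call a quasi-isometry $\beta\colon X\to Y$ \emph{balanced} if the same primes
divide $|E|$ and $|F|$, and $\beta$ is quasi-$\frac{b_p}{a_p}$-to-one for each
of these primes $p$. In this section $X$ and $Y$ are one-ended, and we prove:

\begin{theorem}\label{thm:rigid}
If $V$ and $W$ are quasi-isometric, then some quasi-isometry of pairs
$(G,M)\to(H,N)$ induces a balanced quasi-isometry $X\to Y$.
\end{theorem}

\subsection{Quasi-isometries between the quotients}

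The next statement says that quasi-isometries $\ov V\to\ov W$ are, up to
bounded distance, \emph{aptolic} in the sense of \cite{GT24b}.

\begin{proposition}\label{prop:aptolic}
Let $\varphi\colon\ov V\to\ov W$ be a quasi-isometry with quasi-inverse
$\varphi'$. There are a bijection $\alpha$ from the colourings of $X$ to those
of $Y$, and a quasi-isometry $\beta\colon X\to Y$ with quasi-inverse $\beta'$,
such that
\[
\varphi(c,x)\approx(\alpha(c),\beta(x)),\qquad
\varphi'(\xi,y)\approx(\alpha^{-1}(\xi),\beta'(y)).
\]
\end{proposition}

\begin{proof}
We construct $\alpha$ first. Fix a colouring $c$ and write
$\varphi(c,x)=(\xi_x,y_x)$.

\begin{claim}\label{claim:leaf}
There is $D$, independent of $c$, such that for all $x_1,x_2\in X$ the
colourings $\xi_{x_1}$ and $\xi_{x_2}$ agree outside
$B(y_{x_1},D)\cup B(y_{x_2},D)$.
\end{claim}

\begin{proof}[Proof of the claim]
\renewcommand{\qedsymbol}{$\blacksquare$}
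Apply Lemma~\ref{lem:omega} with $\varphi$ in place of $q$. Suppose that
$\xi_{x_1}(y)\ne\xi_{x_2}(y)$, and let $\gamma$ be a path from $(c,x_1)$ to
$(c,x_2)$ in their leaf. By (iii), $\omega_z(\varphi(\gamma))=1$ for some
$z=(\xi,y)$. By (ii), the same $z$ works for every such $\gamma$. So there is a
uniform constant $D_0$ such that every path from $x_1$ to $x_2$ in $X$ meets
\[
Z:=\{x\in X: d(\varphi(c,x),z)\le D_0\}.
\]
Pick $x_0\in Z$. As $\varphi$ is a quasi-isometry, $Z\subset B(x_0,D_1)$ for a
uniform $D_1$. As $X$ is a one-ended Cayley graph, there is $D_2$, depending
only on $D_1$, such that any two points outside $B(x_0,D_2)$ are joined by a
path avoiding $B(x_0,D_1)$. Hence $x_i\approx x_0$ for some $i\in\{1,2\}$. Then
$\varphi(c,x_i)\approx z$, and in particular $y_{x_i}\approx y$.
\end{proof}

The set $\{y_x:x\in X\}$ is unbounded. Otherwise, by the claim, all the $\xi_x$
would agree outside a finite set, and $\varphi$ would take finitely many values
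on an infinite leaf. We may therefore define
\[
\alpha(c)(y):=\xi_x(y)\quad\text{for any $x$ with }d(y_x,y)>D,
\]
and the claim shows that the choice of $x$ is irrelevant. For every $x$, the
maps $\alpha(c)$ and $\xi_x$ agree outside $B(y_x,D)$. Thus $\alpha(c)$ is
finitely supported and $\varphi(c,x)\approx(\alpha(c),y_x)$. The same argument
applies to $\varphi'$. After moving both maps a bounded distance, we may assume
that
\[
\varphi(c,x)=(\alpha(c),\beta_c(x)),\qquad
\varphi'(\xi,y)=(\alpha'(\xi),\beta'_\xi(y)).
\]
Since $\varphi'\varphi(c,x)\approx(c,x)$, the support of $\alpha'\alpha(c)-c$
lies within a fixed distance of every $x\in X$, so it is empty. By symmetry,
$\alpha$ is a bijection with inverse $\alpha'$.

It remains to remove the dependence of $\beta_c$ on $c$. Let $K$ now denote a
Lipschitz constant of $\varphi$. If $\supp(a)=\{x\}$, then $(c,x)$ and
$(c+a,x)$ are adjacent, so
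\begin{equation}\label{eq:increment}
\emptyset\ne\supp\big(\alpha(c+a)-\alpha(c)\big)\subset B(\beta_c(x),K).
\end{equation}
As $\varphi$ is a quasi-isometry, there is $L$ such that $d(x,x')>L$ implies
$d(\beta_c(x),\beta_c(x'))>2K$ for all $c$.

\begin{claim}\label{claim:square}
If $\supp(a)=\{x\}$ and $\supp(b)=\{x'\}$ with $d(x,x')>L$, then for every $c$,
\[
\alpha(c+a)-\alpha(c)=\alpha(c+b+a)-\alpha(c+b).
\]
\end{claim}

\begin{proof}[Proof of the claim]
\renewcommand{\qedsymbol}{$\blacksquare$}
Let $u_1,\dots,u_4$ be the successive increments of $\alpha$ along the cycle
$c$, $c+a$, $c+a+b$, $c+b$, $c$. Two cyclically consecutive increments have
disjoint supports, by \eqref{eq:increment} applied at their common corner. So
$u_1+u_3$ and $u_2+u_4$ have disjoint supports. Their sum is zero, hence
$u_1+u_3=0$.
\end{proof}

Given $c$ and $x$, let $c_0$ be equal to $c$ on $B(x,L)$ and to $0$ elsewhere,
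and choose $a$ with support $\{x\}$. Turning off the lamps outside $B(x,L)$ one
by one, Claim~\ref{claim:square} gives
$\alpha(c+a)-\alpha(c)=\alpha(c_0+a)-\alpha(c_0)$. By \eqref{eq:increment},
$\beta_c(x)\approx\beta_{c_0}(x)$. Also $(c_0,x)\approx(0,x)$, so
$\beta_{c_0}(x)\approx\beta_0(x)$. Thus $\beta_c(x)\approx\beta_0(x)$, and
symmetrically $\beta'_\xi(y)\approx\beta'_0(y)$. The maps $\beta:=\beta_0$ and
$\beta':=\beta'_0$ are Lipschitz and quasi-inverse to each other, because
$\varphi$ and $\varphi'$ are.
\end{proof}

\begin{lemma}\label{lem:count}
The quasi-isometry $\beta$ of Proposition~\ref{prop:aptolic} is balanced.
\end{lemma}

\begin{proof}
By the two formulas of the proposition, there is $t$ with the following
properties. Changing $c$ at $x$ changes $\alpha(c)$ only at lamps $y$ with
$d(\beta(x),y)\le t$. Changing $\xi$ at $y$ changes $\alpha^{-1}(\xi)$ only at
lamps $x$ with $d(\beta(x),y)\le t$.

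Let $A\subset Y$ be finite. The set $\{c:\supp\alpha(c)\subset A^{+t}\}$ has
$|F|^{|A^{+t}|}$ elements and is stable under changing colours in
$\beta^{-1}(A)$, so its cardinality is a multiple of $|E|^{|\beta^{-1}(A)|}$.
Likewise, the set $\{\xi:\supp\alpha^{-1}(\xi)\subset\beta^{-1}(A^{+t})\}$ has
$|E|^{|\beta^{-1}(A^{+t})|}$ elements and is stable under changing colours in
$A$, so its cardinality is a multiple of $|F|^{|A|}$. Comparing the exponents
of a prime $p$, we get
\[
a_p|\beta^{-1}(A)|\le b_p|A^{+t}|,\qquad
b_p|A|\le a_p|\beta^{-1}(A^{+t})| .
\]
Taking $A=\{\beta(1)\}$ shows that $a_p=0$ if and only if $b_p=0$. For general
$A$, the inequalities read
\[
-b_p|A^{+t}\setminus A|\ \le\ b_p|A|-a_p|\beta^{-1}(A)|\ \le\
a_p|\beta^{-1}(A^{+t}\setminus A)| .
\]
Both outer terms are $O(|\partial A|)$, since
$A^{+t}\setminus A\subset(\partial A)^{+t}$ and the fibres of $\beta$ have
bounded cardinality. So $\beta$ is quasi-$\frac{b_p}{a_p}$-to-one whenever
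$a_p\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

Let $q\colon V\to W$ be a quasi-isometry with quasi-inverse $q'$. By
Theorem~\ref{thm:C} and Lemma~\ref{lem:pairs}(i), they descend to quasi-inverse
quasi-isometries between $\ov V$ and $\ov W$. Proposition~\ref{prop:aptolic}
provides $\alpha,\beta,\beta'$, and $\beta$ is balanced by
Lemma~\ref{lem:count}.

Let $f(g)\in H$ be the second coordinate of $q(0,g)$, and let $f'(h)\in G$ be
the second coordinate of $q'(\alpha(0),h)$. Both maps are Lipschitz. We have
$\ov{q(0,g)}\approx(\alpha(0),\beta(\ov g))$. Hence $f$ descends to $\beta$,
and the colouring of $q(0,g)$ agrees with $\alpha(0)$ outside a ball of bounded
radius around $\ov{f(g)}$. Arguing in the same way for $q'$, we find that $f'$
descends to $\beta'$ and that
\[
q(0,g)\approx(\alpha(0),f(g)),\qquad q'(\alpha(0),h)\approx(0,f'(h)).
\]
Composing these gives $f'f(g)\approx g$ and $ff'(h)\approx h$. By
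Lemma~\ref{lem:pairs}(ii), $f$ is a quasi-isometry of pairs inducing $\beta$.
\qed

\section{Constructing quasi-isometries}\label{sec:construct}

\subsection{One prime at a time}

\begin{proposition}\label{prop:construct}
If a quasi-isometry of pairs $f\colon(G,M)\to(H,N)$ induces a balanced
quasi-isometry $\beta\colon X\to Y$, then $V$ and $W$ are quasi-isometric.
\end{proposition}

\begin{proof}
Let $[k]$ denote the complete graph on $\{1,\dots,k\}$. For a prime $p$
dividing $|E|$, consider the following quasi-isometry between Cartesian
products of graphs:
\[
\psi\colon X\times[a_p]\to Y\times[b_p],\qquad \psi(x,i):=(\beta(x),1).
\]
Let $A\subset Y\times[b_p]$ be finite, and put $A_1:=\{y:(y,1)\in A\}$. Then
$|\psi^{-1}(A)|=a_p|\beta^{-1}(A_1)|$ and $|\partial A_1|\le|\partial A|$.
Moreover $\big||A|-b_p|A_1|\big|\le b_p|\partial A|$, because each fibre
$\{y\}\times[b_p]$ is contained in $A$, is disjoint from $A$, or meets
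$\partial A$. Since $\beta$ is quasi-$\frac{b_p}{a_p}$-to-one, it follows that
$\psi$ is quasi-one-to-one. By Theorem~\ref{thm:whyte}, it is within bounded
distance of a bijection $\theta_p$.

A colouring $c$ of $X$ is the same thing as a family of finitely supported maps
$c_p\colon X\times[a_p]\to\Z/p$, and similarly for $Y$. So
$\alpha(c)_p:=c_p\circ\theta_p^{-1}$ defines a bijection $\alpha$ between
colourings. Let $f'$ be a quasi-inverse of $f$. By Lemma~\ref{lem:pairs}, $f$
descends to $\beta$, and $f'$ descends to a quasi-inverse $\beta'$ of $\beta$.
Set
\[
q(c,g):=(\alpha(c),f(g)),\qquad q'(\xi,h):=(\alpha^{-1}(\xi),f'(h)).
\]
Both maps send the endpoints of a move to points at bounded distance. The same
holds for switches. Indeed, changing $c$ at $\ov g$ changes $\alpha(c)$ only at
lamps $y\approx\beta(\ov g)\approx\ov{f(g)}$. Changing $\xi$ at $\ov h$ changes
$\alpha^{-1}(\xi)$ only at lamps $x$ with $\beta(x)\approx\ov h$, and these
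satisfy $x\approx\beta'(\ov h)\approx\ov{f'(h)}$. So $q$ and $q'$ are
Lipschitz. They are quasi-inverse to each other because $f$ and $f'$ are.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:rigid} and Proposition~\ref{prop:construct}, $V$ and $W$
are quasi-isometric if and only if some quasi-isometry of pairs induces a
balanced quasi-isometry. Every quasi-isometry of pairs induces a quasi-isometry
$\beta\colon X\to Y$, by Lemma~\ref{lem:pairs}, so we only have to decide when
$\beta$ is balanced.

If $X$, hence $Y$, is non-amenable, then $\beta$ is quasi-$k$-to-one for all
$k>0$. So it is balanced exactly when the same primes divide $|E|$ and $|F|$.

If $X$, hence $Y$, is amenable and $\beta$ is balanced, then all the ratios
$b_p/a_p$ are equal, say to $s/r$ in lowest terms. Thus $a_p=rk_p$ and
$b_p=sk_p$ for integers $k_p$, and $n:=\prod_pp^{k_p}$ satisfies $|E|=n^r$ and
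$|F|=n^s$, while $\beta$ is quasi-$\frac sr$-to-one. Conversely, if $|E|=n^r$
and $|F|=n^s$, then all the ratios $b_p/a_p$ equal $s/r$, so a
quasi-$\frac sr$-to-one quasi-isometry is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $X$ has more than one end. Then $X\setminus B(1,L)$ has two
infinite components for some $L$. The preimage of $B(1,L)$ in $G$ is $M^{+L}$.
So points above these two components cannot be joined by a path in
$G\setminus M^{+L}$, and they can be chosen arbitrarily far from $M$. Hence
$\{M\}$ coarsely separates $G$, contrary to the hypothesis. As $X$ is infinite,
it is one-ended.

In the same way, $Y$ has at most one end. Each side of the asserted equivalence
forces $Y$ to be infinite, by Theorem~\ref{thm:C} and by Lemma~\ref{lem:pairs}
respectively. So Theorem~\ref{thm:B} applies.
\end{proof}

\section{Concluding remarks and questions}\label{sec:comments}

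\begin{remark}\label{rem:metric}
The proof in \cite[Section~3.3]{Dum26} counts the cosets of the normal subgroup
among the subspaces that embed quasi-isometrically in it, and we have done the
same. That proof identifies the induced metric on a coset with the word metric
of the subgroup. This is harmless for undistorted subgroups. For distorted ones
the induced metric has to be used, since otherwise the embedding theorem of
\cite{Dum26} fails.

To see this, let $G=\Z^2\rtimes\Z$ be a lattice in Sol and let $M=\Z^2$. No
collection of subexponential growth coarsely separates $G$ \cite{BGT24}, so
none that embeds uniformly in $\Z^2$ with its own word metric does. Yet, if $a$
has support $\{0\}\subset\Z$, the map sending $g$ to $(a,g)$ for $\ov g>0$ and
to $(0,g)$ otherwise is a quasi-isometric embedding $G\to V$ that stays near no
leaf. For multi-ended quotients such as this one, we prove
Theorem~\ref{thm:C} and Proposition~\ref{prop:construct}, but do not claim the
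classification.
\end{remark}

\begin{remark}
To apply that embedding theorem to the image of $G$ in $F\wr_{H/N}H$, one needs
to know that $G$ is not separated by subspaces embedding in $N$, whereas the
hypothesis of Theorem~\ref{thm:A} concerns subspaces embedding in $M$. This
issue does not arise above, because Theorem~\ref{thm:C} matches the cosets of
$M$ with those of $N$ before any separation hypothesis is used.
\end{remark}

We used one-endedness, as opposed to infiniteness of the quotients, only in
Claim~\ref{claim:leaf}. This suggests the following.

\begin{question}
Does Theorem~\ref{thm:B} remain true when $G/M$ and $H/N$ have infinitely many
ends?
\end{question}

\end{document}
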